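\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\git}{/\!\!/}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sm}{\mathrm{sm}}

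\begin{document}

\title{When is a symplectic quotient homeomorphic to an orbifold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact Lie group, $V$ a unitary $K$-module, $M_0$ its symplectic quotient, and $X$ the complexification of $M_0$. We prove that $X$ is homeomorphic to an orbifold if and only if $V$ is polar in the sense of Dadok and Kac. There is no hypothesis on $K$ or $V$, and it suffices that the link of the origin in $X$ have the rational cohomology of a sphere. For $M_0$ itself we prove an analogue of Mumford's smoothness criterion. If $K$ is connected and semisimple and $V^K=0$, then a stratum-preserving homeomorphism from $M_0$ to an orbifold forces $V\git K_\C$, with its stratification, to be the quotient by a complex reflection group. Finally, we exhibit a symplectic quotient homeomorphic to $\R^6$ whose underlying complex variety is not a finite quotient singularity.
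\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:Intro}

Let $K$ be a compact Lie group with complexification $G$, and let $V$ be a unitary $K$-module. The symplectic quotient of $V$ is $M_0=M/K$, where $M$ is the zero fiber of the moment map. It carries an algebra $\R[M_0]$ of regular functions. As in \cite{HSS2}, we call
\[
 X:=\Spec\bigl(\R[M_0]\otimes_\R\C\bigr)
\]
the \emph{complex symplectic quotient}.

In a few cases $M_0$ is an orbifold, and Herbig, Schwarz and Seaton \cite{HSS} asked which cases these are. They gave answers for $\Sp^1$ and $\SU_2$, and for general $K$ they excluded large classes of modules. Their general obstructions, like the earlier ones for tori \cite{HIP,FHS}, are topological: they come from the homology or homotopy of $M_0$, of $X$, or of open strata in them. Here we determine, for all $K$ and $V$, when the topology of $X$ is that of an orbifold.

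The answer involves a notion of Dadok and Kac \cite{DK}. The module $V$ is \emph{polar} if there are a closed orbit $Gv$ and a linear subspace $\cc$ of dimension $\dim V\git G$ such that $\g x\subset\g v$ for all $x\in\cc$. Adjoint modules and Vinberg's $\theta$-representations are polar, and the polar modules of simple groups are classified in \cite{DK}. By a \emph{linear orbifold} we mean the quotient of a real vector space by a finite linear group.

\begin{theorem}
\label{thrm:Main}
Let $K$ be a compact Lie group and $V$ a unitary $K$-module. The following are equivalent.
\begin{enumerate}
\item The module $V$ is polar.
\item The complex symplectic quotient $X$ is homeomorphic to a linear orbifold.
\item The space $X$ is a rational homology manifold.
\item The link of the origin in $X$ has the rational cohomology of a sphere.
\item The algebra $\C[X]$ is a finite module over $\C[V]^G\otimes\C[V^\ast]^G$.
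\item For some, equivalently every, $v\in M$ of principal orbit type, the space of $G_v$-fixed vectors in $(\g v)^\perp$ meets the null cone only in $0$.
\end{enumerate}
\end{theorem}

That (1) implies (2) is due to Bulois, Lehn, Lehn and Terpereau \cite{BLLT}. For a polar module they construct a finite bijective morphism $(\cc\oplus\cc^\ast)/\Gamma\to X$ with $\Gamma$ finite. Our contribution is the converse. It shows that the rational cohomology of a single link is a complete obstruction. Condition (6) is a test that can be carried out at one vector.

A regular diffeomorphism from $M_0$ to a linear orbifold gives (2). So Theorem \ref{thrm:Main} explains the classifications in \cite[Theorems 1.5 and 1.6]{HSS}: the exceptional modules there are polar. For orbit spaces there is a metric counterpart, due to Lytchak and Thorbergsson \cite{LT}, who show that the quotient of an isometric action is a Riemannian orbifold exactly when the slice representations are polar. Our hypotheses involve no metric, no Poisson bracket and no smooth structure.

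The complex symplectic quotient is often defined to be $N\git G$, where $N\subset V\oplus V^\ast$ is the zero fiber of the complex moment map. It is conjectured in \cite{BLLT} that the reduced variety of $N\git G$ is a finite quotient of $\cc\oplus\cc^\ast$ when $V$ is polar and each fiber of $V\to V\git G$ has finitely many orbits. For stable modules, polarity cannot be dispensed with.

\begin{corollary}
\label{cor:Stable}
Let $V$ be a stable $G$-module. If $N\git G$ is a rational homology manifold, then $V$ is polar.
\end{corollary}

We do not decide whether the bijection $(\cc\oplus\cc^\ast)/\Gamma\to X$ is always an isomorphism of varieties. This is part of the conjecture just mentioned; see \cite{Joseph,Tevelev,BLLT} for known cases. Accordingly, we do not claim that every polar module has a symplectic quotient that is regularly symplectomorphic to an orbifold.

We now turn to the topology of $M_0$. This space is homeomorphic to $V\git G$, and it retains less information than $X$. We say that $V$ \emph{contracts no divisor} if the quotient map $V\to V\git G$ sends no hypersurface into a subvariety of codimension two or more. This is automatic when $K$ is connected and semisimple, and also when $V$ is $2$-principal.

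\begin{theorem}
\label{thrm:Strata}
Let $K$ be connected, and let $V$ be a unitary $K$-module with $V^K=0$ that contracts no divisor. The following are equivalent.
\begin{enumerate}
\item There is a stratum-preserving homeomorphism from $M_0$ to a linear orbifold.
\item There is a stratum-preserving isomorphism of varieties $V\git G\simeq\C^n/\Gamma$, where $\Gamma\subset\GL_n(\C)$ is a finite complex reflection group.
\end{enumerate}
In particular, (1) implies that $\C[V]^G$ is a polynomial algebra.
\end{theorem}

If $V$ is $2$-principal, then there are no strata of complex codimension one, so $\Gamma$ must be trivial. This is the situation of \cite[Theorem 1.1]{HSS}. Theorem \ref{thrm:Strata} resembles Mumford's theorem \cite{Mumford} that a normal surface which is a topological manifold is smooth. Mumford's theorem fails in higher dimensions \cite{Brieskorn}, and this failure already occurs among symplectic quotients.

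\begin{theorem}
\label{thrm:Exotic}
There is a unitary module $V$ of $K=\SU_2\times\Sp^1$ such that $M_0$ is homeomorphic to $\R^6$, while the origin of $V\git G$ is neither a smooth point nor a finite quotient singularity.
\end{theorem}

Section \ref{sec:Background} collects notation and the known results that we use. In Section \ref{sec:Link} we pass from condition (4) of Theorem \ref{thrm:Main} to conditions (5) and (6), using a two-dimensional torus that acts on $X$. Section \ref{sec:Polar} is the heart of the paper. It derives polarity from (6) and completes the proofs of Theorem \ref{thrm:Main} and Corollary \ref{cor:Stable}. Theorem \ref{thrm:Strata} is proved in Section \ref{sec:Strata}. In Section \ref{sec:Examples} we prove Theorem \ref{thrm:Exotic} and show that the modules in Theorem \ref{thrm:Strata} need not be polar.

\section{Background}
\label{sec:Background}

The group $K$ may be disconnected unless we say otherwise. The Hermitian form $\langle\,,\rangle$ on $V$ is linear in its first argument. We have
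\[
 M=\{v\in V:\langle\g v,v\rangle=0\},\qquad
 N=\{(x,y)\in V\oplus V^\ast: y(\g x)=0\}.
\]
Let $\pi\co V\to Z:=V\git G$ and $\pi'\co V^\ast\to Z':=V^\ast\git G$ be the quotient maps. Put $n=\dim Z$, and let $\NN=\pi^{-1}(0)$ be the null cone. All our statements are trivial when $n=0$, so we assume $n>0$.

For $x\in V$ put $x^\ast=\langle\,\cdot\,,x\rangle\in V^\ast$. The map $x\mapsto x^\ast$ is a conjugate-linear $K$-equivariant bijection, and we denote its inverse by $y\mapsto y^\ast$. It carries $G$-orbits to $G$-orbits and fibers of $\pi$ to fibers of $\pi'$.

We use three standard facts. The first is the Kempf--Ness theorem \cite{KN,SchwarzTop}. The set $M$ consists of the vectors that have minimal length in their fiber of $\pi$. If $v\in M$, then $Gv$ is closed and $G_v=(K_v)_\C$. The map $M_0\to Z$ is a homeomorphism, and it matches the orbit type strata of $M_0$ with the Luna strata of $Z$; see \cite[Lemma 3.1]{HSS}. By a \emph{stratum} we always mean a connected component of an orbit type stratum. We write $Z_\pr$ for the open stratum.

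The second is Luna's slice theorem \cite{Luna}. Let $Gv$ be closed, and let $S$ be a $G_v$-stable complement to $\g v$ in $V$. If $v\in M$, we take $S=(\g v)^\perp$. Then $c\mapsto v+c$ induces a map $S\git G_v\to Z$ that is \'etale at the origin. If $c\in S$ is small and $G_vc$ is closed, then $G(v+c)$ is closed. The fiber of $\pi$ through $v$ is $G\times^{G_v}\NN_S$, where $\NN_S$ is the null cone of $S$. The stratum through $\pi(v)$ has dimension $\dim S^{G_v}$.

The third is a consequence of reductivity. If $Gv$ is closed and $Y$ is a $G$-module, then
\begin{equation}
\label{eq:Covariants}
 \{\psi(v)\mid \psi\co V\to Y\text{ is polynomial and $G$-equivariant}\}=Y^{G_v}.
\end{equation}

Let $C\subset N$ be the Zariski closure of $\{(u,u^\ast):u\in M\}$. It is $G$-stable, and $X=C\git G$. Since $M_0$ embeds as a semialgebraic set of real dimension $2n$ with coordinate ring $\R[M_0]$, we have $\dim X=2n$. The set $M$ is stable under complex scalars, so $C$ is stable under the torus $T=\C^\times\times\C^\times$ that scales $V$ and $V^\ast$ separately. Thus $\C[X]$ is bigraded. Because $M$ meets every fiber of $\pi$, the elements of bidegrees $(d,0)$, $d\geq0$, form the algebra $\C[Z]$. Likewise those of bidegrees $(0,d)$ form $\C[Z']$. These inclusions define a $T$-equivariant morphism
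\[
 \rho\co X\to Z\times Z',
\]
and condition (5) of Theorem \ref{thrm:Main} says that $\rho$ is finite.

Until the end of Section \ref{sec:Polar} we fix an arbitrary $v\in M$ with $\pi(v)\in Z_\pr$, and we put $H=G_v$. There is an orthogonal decomposition of $H$-modules
\begin{equation}
\label{eq:Decomposition}
 V=\g v\oplus E\oplus U,\qquad E=\bigl((\g v)^\perp\bigr)^H,
\end{equation}
where $\dim E=n$ and $\C[U]^H=\C$. Note that $v\in E$. The module $V$ is \emph{stable} if and only if $U=0$. Condition (6) of Theorem \ref{thrm:Main} says that $E\cap\NN=0$.

Put $F=V^H$ and $F^\ast=(V^\ast)^H=\{x^\ast:x\in F\}$. Let $F_\pr\subset F$ and $F^\ast_\pr\subset F^\ast$ be the open subsets lying over the open strata.

\begin{lemma}
\label{lem:Principal}
Let $x\in F_\pr$. Then $Gx$ is closed and $G_x=H$. Moreover, $d\pi_x^\ast$ maps $T^\ast_{\pi(x)}Z$ isomorphically onto $\{y\in F^\ast:y(\g x)=0\}$.
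\end{lemma}

\begin{proof}
The fiber of $\pi$ through $x$ has the form $G\times^HU'$, where $U'$ is an $H$-module with no nonzero fixed vector. Write $x=[g,u]$. Then $g^{-1}Hg\subset H_u\subset H$, and the outer groups have the same dimension and number of components. Hence equality holds and $u=0$, which proves the first assertion. By the slice theorem at $x$, the differential $d\pi_x$ identifies $(V/\g x)^H$ with $T_{\pi(x)}Z$. It kills the nontrivial isotypic components, and the second assertion follows.
\end{proof}

For $y\in F^\ast_\pr$ put
\[
 E_y=\{x\in F:y(\g x)=0\}.
\]
Then $E_{v^\ast}=E$. Applying Lemma \ref{lem:Principal} to $V^\ast$, we see that $\dim E_y=n$ and
\begin{equation}
\label{eq:Gradients}
 E_y=\{dq_y: q\in\C[V^\ast]^G\}.
\end{equation}
So $B=\{(x,y):y\in F_\pr^\ast,\ x\in E_y\}$ is a vector bundle over $F_\pr^\ast$.

\begin{lemma}
\label{lem:Real}
We have $B\subset C$. Near $v$, the set $M\cap F$ is a manifold on which $\pi$ is a submersion to $Z$.
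\end{lemma}

\begin{proof}
The variety $B$ is smooth and irreducible, and it is open in $N\cap(F\oplus F^\ast)$. The antiholomorphic involution $(x,y)\mapsto(y^\ast,x^\ast)$ preserves $N\cap(F\oplus F^\ast)$ and fixes $(v,v^\ast)\in B$. Near this point its fixed set is therefore a totally real submanifold of $B$ of half the real dimension. Such a set is Zariski dense in $B$. It consists of the points $(u,u^\ast)$ with $u\in M\cap F$, so $B\subset C$.

The tangent space of $B$ at $(v,v^\ast)$ contains $(w,0)$ for all $w\in E$. Applying the involution, we see that it contains $(w,w^\ast)$. Hence $E\subset T_v(M\cap F)$, and $d\pi_v$ is an isomorphism on $E$.
\end{proof}

Finally we recall the known direction of Theorem \ref{thrm:Main}.

\begin{proposition}[\cite{DK,BLLT}]
\label{prop:Polar}
If $V$ is polar, then $X$ is homeomorphic to the quotient of $\C^{2n}$ by a finite subgroup of $\GL_{2n}(\C)$.
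\end{proposition}

\begin{proof}
By \cite[Section 2]{DK}, we may choose $\cc\subset M$, the group $\Gamma=N_G(\cc)/Z_G(\cc)$ is finite, and $\cc$ meets every closed orbit. Thus $M=K\cc$. Put $\cc^\ast=\{x^\ast:x\in\cc\}$. By \cite[Proposition 3.3]{BLLT}, the morphism $(\cc\oplus\cc^\ast)/\Gamma\to(V\oplus V^\ast)\git G$ is finite and injective. Since $M=K\cc$ and the points $(x,x^\ast)$ are Zariski dense in $\cc\oplus\cc^\ast$, its image is $X$. A finite bijective morphism is a homeomorphism.
\end{proof}

\section{Symplectic quotients whose link is a homology sphere}
\label{sec:Link}

Embed $X$ in an affine space using bihomogeneous generators of positive degree, and let $L$ be its intersection with the unit sphere. Then $X$ is the open cone over $L$, and the maximal compact subgroup $T_c$ of $T$ acts on $L$ without fixed points.

We use Borel's formula \cite[Chapter XIII]{Borel}. Let a compact torus act without fixed points, and with finitely many isotropy groups, on a compact polyhedron with the rational cohomology of $\Sp^{d-1}$. Then the fixed set of a subtorus $T'$ has the rational cohomology of a sphere $\Sp^{d(T')-1}$, with $d(T')=0$ if it is empty. Moreover, $d=\sum d(T')$, where the sum is over the subtori of codimension one. For the use of this formula in the study of rational smoothness, see Brion \cite{Brion}.

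\begin{proposition}
\label{prop:Finite}
If $L$ has the rational cohomology of a sphere, then $\rho$ is finite.
\end{proposition}

\begin{proof}
The link of a complex cone of dimension $k>0$ is a compact polyhedron of dimension $2k-1$ with a nonzero fundamental class. So if it has the rational cohomology of a sphere, that sphere has dimension $2k-1$. The fixed set in $L$ of a subtorus of $T_c$ is the link of the corresponding fixed set in $X$. Borel's formula therefore reads
\[
 2n=\dim X=\sum_{T'}\dim X^{T'},
\]
where $T'$ runs over the one-dimensional subtori of $T$.

The map $\rho$ identifies the fixed sets of $1\times\C^\times$ and $\C^\times\times1$ with $Z\times0$ and $0\times Z'$. These two subtori contribute $n$ each. Hence every other $T'$ fixes only the origin.

Suppose that the $T$-stable cone $\rho^{-1}(0,0)$ is not a point. By the Borel fixed point theorem, applied to the associated projective variety, it contains a one-dimensional $T$-orbit. This orbit is fixed by one of the two coordinate subtori. But $\rho$ is injective on their fixed sets, a contradiction. Thus $\rho^{-1}(0,0)$ is the origin, and the graded morphism $\rho$ is finite.
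\end{proof}

\begin{proposition}
\label{prop:NoNilpotent}
If $\rho$ is finite, then $E\cap\NN=0$.
\end{proposition}

\begin{proof}
Let $x\in E\cap\NN$. By Lemma \ref{lem:Real}, the line $\C x\times\{v^\ast\}$ lies in $C$. Its image in $X$ is contained in the finite set $\rho^{-1}(0,\pi'(v^\ast))$, so every $G$-invariant polynomial is constant on this line. Apply this to the invariant $(x',y)\mapsto\psi(y)(x')$, where $\psi\co V^\ast\to V^\ast$ is equivariant. We obtain $\psi(v^\ast)(x)=0$. The orbit of $v^\ast$ is closed with isotropy group $H$, so by \eqref{eq:Covariants} we can choose $\psi$ with $\psi(v^\ast)=x^\ast$. Hence $x=0$.
\end{proof}

\section{Modules without nilpotent normal vectors}
\label{sec:Polar}

In this section we show that $E\cap\NN=0$ implies polarity. The hypothesis says that $\pi\co E\to Z$ is finite. It has recently been shown that a normal finite image of a smooth variety has quotient singularities \cite{Finite1,Finite2}. That theorem concerns only the variety $Z$, and we do not use it.

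We compare the finite maps $E\to Z$ and $E_y\to Z$ for $y$ near $v^\ast$. The comparison gives a multivalued covector field on $E$ which is homogeneous of degree zero. We show that it has no poles, so that it is constant. The argument is in the spirit of the theorem of Motzkin and Taussky \cite{MT} that the eigenvalues of a pencil of diagonalizable matrices are linear.

\begin{definition}
Let $z\in Z_\pr$ and $\eta\in T_z^\ast Z$. A \emph{lift} of $\eta$ is a pair $(x,d\pi_x^\ast\eta)$ with $x$ in the closed orbit over $z$. The lifts of $\eta$ form a single $G$-orbit. A sequence of such covectors is \emph{bounded} if each $a\in\C[V\oplus V^\ast]^G$ is bounded on their lifts.
\end{definition}

The next lemma, which holds for every $V$, is what excludes poles.

\begin{lemma}
\label{lem:Bounded}
Let $z_i\in Z_\pr$ converge to a point $z$ in a stratum of complex codimension one. Then the bounded sequences $\eta_i\in T_{z_i}^\ast Z$ form a vector space.
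\end{lemma}

\begin{proof}
Choose $v_0\in M$ over $z$ and put $H_0=G_{v_0}$. Decompose the slice orthogonally as $S=(\g v_0)^\perp=S^{H_0}\oplus S'$. The algebra $\C[S']^{H_0}$ is normal, graded and of dimension one. So it is generated by one homogeneous polynomial $p$, say of degree $m$.

Let $\ell\in S'$ be a unit vector at which $|p|$ attains its maximum on the unit sphere. Then
\begin{equation}
\label{eq:Critical}
 dp_\ell=m\,p(\ell)\,\ell^\ast\quad\text{on }S'.
\end{equation}
Since $p$ is invariant, $\ell$ is orthogonal to its $H_0$-orbit. Put $\cc_0=S^{H_0}\oplus\C\ell$. By the Kempf--Ness theorem, $c$ and $c^\ast$ have closed $H_0$-orbits for all $c\in\cc_0$. The map $\cc_0\to S\git H_0$ is finite and surjective. By the slice theorem, for large $i$ we can choose $c_i\in\cc_0$ with $c_i\to0$ such that $x_i=v_0+c_i$ lies in the closed orbit over $z_i$.

Given $\eta_i$, put $y_i=d\pi_{x_i}^\ast\eta_i$. We claim that $\eta_i$ is bounded if and only if $y_i$ is a bounded sequence in $V^\ast$. The second condition is linear, so the claim proves the lemma. One implication is clear.

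For the other, suppose that $y_i$ is unbounded. Passing to a subsequence, we may assume that $|y_i|\to\infty$ and $y_i/|y_i|\to y_\infty\neq0$. Since $y_i(\g x_i)=0$, we have $y_\infty(\g v_0)=0$. The restriction of $y_i$ to $S$ is the differential at $c_i$ of an $H_0$-invariant polynomial on $S$. By \eqref{eq:Critical}, it is the restriction of an element of $\{c^\ast:c\in\cc_0\}$. It follows that $y_\infty=c^\ast$ for some nonzero $c\in\cc_0$.

Thus $H_0y_\infty$ is closed and nonzero, and there is a homogeneous $b\in\C[V^\ast]^{H_0}$ of degree $k>0$ with $b(y_\infty)\neq0$. By \eqref{eq:Covariants}, there is $a\in\C[V\oplus V^\ast]^G$, homogeneous of degree $k$ on $V^\ast$, such that $a(v_0,\cdot)=b$. Then
\[
 a(x_i,y_i)=|y_i|^k\bigl(b(y_\infty)+o(1)\bigr),
\]
so $\eta_i$ is not bounded.
\end{proof}

For $y\in F_\pr^\ast$ consider the cone
\[
 \Sigma_y=\{(x,x')\in E\times E_y:\pi(x)=\pi(x')\}.
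\]
Suppose that $(x,x')\in\Sigma_y$ lies over $z\in Z_\pr$. By Lemma \ref{lem:Principal}, $x=gx'$ for some $g\in G$. We define
\[
 \omega_y(x,x')=gy.
\]
This does not depend on the choice of $g$, because $G_{x'}=H$ fixes $y$. It is unchanged when $(x,x')$ is multiplied by a nonzero scalar.

Again by Lemma \ref{lem:Principal}, there are unique covectors $\eta,\eta'\in T^\ast_zZ$ with lifts $(x,v^\ast)$ and $(x',y)$, respectively. By equivariance,
\begin{equation}
\label{eq:Omega}
 \omega_y(x,x')=d\pi_x^\ast\eta'.
\end{equation}
In particular, $\omega_y(x,x')$ lies in $F^\ast$ and depends regularly on $(x,x',y)$.

\begin{lemma}
\label{lem:Constant}
Suppose that $E\cap\NN=E_y\cap\NN=0$. Then the linear form $\omega_y(x,x')|_E$ is constant on the part over $Z_\pr$ of each $n$-dimensional irreducible component of $\Sigma_y$.
\end{lemma}

\begin{proof}
The hypothesis implies that $\Sigma_y\to Z$ is finite. Let $\widetilde\Sigma$ be the normalization of an $n$-dimensional component. Fix $w\in E$ and consider the rational function $f=\omega_y(x,x')(w)$ on $\widetilde\Sigma$. It is regular over $Z_\pr$.

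Let $(x_i,x_i')\in\Sigma_y$ be a convergent sequence over $Z_\pr$ whose limit lies over a stratum of codimension one. Let $\eta_i,\eta_i'$ be the associated covectors, and put $\omega_i=\omega_y(x_i,x_i')$. The lifts $(x_i,v^\ast)$ and $(x_i',y)$ converge, so $\eta_i$ and $\eta_i'$ are bounded. By Lemma \ref{lem:Bounded}, the sequence $\eta_i+t\eta_i'$ is bounded for every $t\in\C$. By \eqref{eq:Omega}, it has lifts $(x_i,v^\ast+t\omega_i)$.

By \eqref{eq:Gradients}, $w=dq_{v^\ast}$ for some $q\in\C[V^\ast]^G$. The polynomials $t\mapsto q(v^\ast+t\omega_i)$ have bounded degree and are bounded for each $t$. So their coefficients are bounded. The coefficient of $t$ is $\omega_i(w)$.

Thus $f$ is locally bounded near the points of $\widetilde\Sigma$ over strata of codimension one. As $\widetilde\Sigma\to Z$ is finite, the strata of higher codimension have a preimage of codimension at least two. Hence $f$ is regular on $\widetilde\Sigma$. It is invariant under the scaling action, which contracts $\widetilde\Sigma$ to the finite fiber over $0\in Z$. So $f$ takes finitely many values and is constant.
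\end{proof}

\begin{proposition}
\label{prop:Minimal}
If $E\cap\NN=0$, then $E\subset M$.
\end{proposition}

\begin{proof}
The spaces $E_y$ vary continuously with $y$, so $E_y\cap\NN=0$ for $y$ near $v^\ast$. Since $d\pi_v|_E$ is an isomorphism, the map $B\to F^\ast\times Z$ given by $(x',y)\mapsto(y,\pi(x'))$ is a local biholomorphism at $(v,v^\ast)$. Choose a small connected neighborhood $O$ of $v$ in $E$ on which $\pi$ is injective and takes values in $Z_\pr$. For $x\in O$ and $y$ near $v^\ast$, there is then a unique point $\phi(x,y)\in E_y$ near $v$ with $\pi(\phi(x,y))=\pi(x)$, and $\phi$ is holomorphic.

The graph of $\phi(\cdot,y)$ is a connected $n$-dimensional manifold, so it lies in one component of $\Sigma_y$. By Lemma \ref{lem:Constant},
\begin{equation}
\label{eq:Constant}
 \omega_y\bigl(x,\phi(x,y)\bigr)\big|_E=\omega_y\bigl(v,\phi(v,y)\bigr)\big|_E
 \qquad(x\in O).
\end{equation}

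Let $u\in M\cap F$ be close to $v$, and take $y=u^\ast$. Note that $u\in E_y$. By \eqref{eq:Omega} and Lemma \ref{lem:Principal}, the covector $\omega_y(v,\phi(v,y))$ is $H$-fixed and vanishes on $\g v$. So it equals $w^\ast$ for some $w\in E$. By continuity, $w\to v$ as $u\to v$, and we may assume that $w\in O$.

By definition $w^\ast\in Gu^\ast$, so $w=gu$ for some $g\in G$. In particular $\pi(w)=\pi(u)$, and the uniqueness of $\phi$ gives $\phi(w,y)=u$. Now put $x=w$ in \eqref{eq:Constant} and evaluate both sides on $w$. We obtain
\[
 |u|^2=(gu^\ast)(gu)=\omega_y(w,u)(w)=w^\ast(w)=|w|^2.
\]
Since $u\in M$, the vector $w$ also has minimal length in its fiber. Thus $w\in M$.

Here $w$ is the unique point of $O$ with $\pi(w)=\pi(u)$. By Lemma \ref{lem:Real}, these points fill a neighborhood of $v$ in $E$ as $u$ varies. Since $M$ is real algebraic, $E\subset M$.
\end{proof}

For stable modules the next lemma is immediate. In general we must rule out a component in the summand $U$ of \eqref{eq:Decomposition}.

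\begin{lemma}
\label{lem:Cartan}
If $E\subset M$, then $\g x\subset\g v$ for all $x\in E$. Hence $V$ is polar.
\end{lemma}

\begin{proof}
By polarization, $\langle\g E,E\rangle=0$. Applying this to a commutator gives
\begin{equation}
\label{eq:Symmetry}
 \langle\xi x,\zeta x'\rangle=\langle\zeta x,\xi x'\rangle
 \qquad(\xi,\zeta\in\kk,\ x,x'\in E).
\end{equation}
In particular, the Hermitian form is real on $\kk v$. Choose $\xi_1,\dots,\xi_r\in\kk$ such that the $\xi_jv$ form an orthonormal basis of $\g v$. In this basis $K_v$ acts by real orthogonal matrices. Choose also an orthonormal basis of $U$.

Fix $x\in E$. Since $H$ fixes $x$, the rule $\xi v\mapsto\xi x$ defines a $K_v$-equivariant linear map $\g v\to E^\perp=\g v\oplus U$. Let $A$ and $Q$ be the matrices of its two components. We must show that $Q=0$.

Equation \eqref{eq:Symmetry} with $x'=v$ says that $A$ is symmetric. With $x'=x$, it says that the Gram matrix $A^\dagger A+Q^\dagger Q$ is symmetric, where $\dagger$ is the conjugate transpose. Therefore
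\begin{equation}
\label{eq:Gram}
 A^\dagger A+Q^\dagger Q=AA^\dagger+Q^t(Q^t)^\dagger.
\end{equation}

For each $k\geq0$, the symmetric matrix $QA^kQ^t$ represents a $K_v$-invariant element of $S^2U$. Its complex conjugate is an invariant quadratic form on $U$. As $\C[U]^H=\C$, we conclude that $QA^kQ^t=0$.

Let $Y$ be the sum of the images of the matrices $A^kQ^t$, and let $P$ be the orthogonal projection onto $Y$. Then
\[
 QP=0,\qquad PQ^t=Q^t,\qquad AP=PAP.
\]
Multiply \eqref{eq:Gram} by $P$ and take traces. In terms of the Hilbert--Schmidt norm, the result is
\[
 \|PAP\|^2=\|PA\|^2+\|Q\|^2.
\]
Since $\|PAP\|\leq\|PA\|$, we have $Q=0$. Finally, $Gv$ is closed and $\dim E=n$, so $V$ is polar with $\cc=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Main}]
By Proposition \ref{prop:Polar}, (1) implies (2) and (3).

The local rational homology of $X$ at the origin is the reduced homology of $L$, shifted by one, and it is nonzero because $L$ has a fundamental class. Under either (2) or (3), this local homology has total dimension at most one. So each of these conditions implies (4).

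Proposition \ref{prop:Finite} shows that (4) implies (5). Proposition \ref{prop:NoNilpotent} shows that (5) implies (6) for every $v$. By Proposition \ref{prop:Minimal} and Lemma \ref{lem:Cartan}, condition (6) for one $v$ implies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Stable}]
The variety $N\git G$ is a cone, hence connected. Being a rational homology manifold, it has pure dimension, and its local homology groups have rank one. So only one irreducible component passes through each point, and $N\git G$ is irreducible.

Let $(x,y)\in N$ with $\pi(x)\in Z_\pr$. Since $V$ is stable, after applying an element of $G$ we have $x\in F_\pr$, and $H$ acts trivially on $V/\g x$. Thus $y\in F^\ast$ and $(y^\ast,x^\ast)\in B$. The variety $C$ is stable under $(x,y)\mapsto(y^\ast,x^\ast)$, so $(x,y)\in C$ by Lemma \ref{lem:Real}. Hence $X$ contains a nonempty open subset of $N\git G$, and the two have the same underlying space. Now apply Theorem \ref{thrm:Main}.
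\end{proof}

\section{Stratum-preserving homeomorphisms}
\label{sec:Strata}

In this section $K$ is connected and $V^K=0$. We first verify the claim made before Theorem \ref{thrm:Strata}. Let $D\subset V$ be an irreducible hypersurface that does not dominate $Z$. It is a component of the zero set of an invariant, so it is $G$-stable. If $G$ is semisimple, then the equation of $D$ is invariant and $\pi(D)$ is a hypersurface. If $V$ is $2$-principal, then by definition $D$ meets $\pi^{-1}(Z_\pr)$. There all fibers have dimension $\dim V-n$, and again $\pi(D)$ has codimension one.

Assume from now on that $V$ contracts no divisor. Suppose that we are given a stratum-preserving homeomorphism $Z\simeq W/\Gamma$, where $W$ is a real vector space and $\Gamma\subset\GL(W)$ is finite. Then $\dim_\R W=2n$. The origin of $Z$ is a zero-dimensional stratum, so $W^\Gamma=0$ and the origins correspond. The set $W_\pr$ on which $\Gamma$ acts freely is a Galois covering of $Z_\pr$. Its complement has real codimension at least two, since the same is true in $Z$.

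\begin{lemma}
\label{lem:Cover}
There are a normal affine variety $\widetilde Z$ with an action of $\Gamma$ such that $\widetilde Z/\Gamma=Z$, and a $\Gamma$-equivariant homeomorphism $\widetilde Z\simeq W$ over $Z$. The algebra $\C[\widetilde Z]$ has a $\Gamma$-stable nonnegative grading whose degree zero part is $\C$.
\end{lemma}

\begin{proof}
By the Riemann existence theorem, the connected covering $W_\pr\to Z_\pr$ is algebraic. Let $\widetilde Z$ be the normalization of $Z$ in its function field. Both $W$ and $\widetilde Z$ map properly to $Z$ with finite fibers. In both, $W_\pr$ is dense, and every point has arbitrarily small neighborhoods that meet $W_\pr$ in a connected set. Such a completion of a covering is unique \cite{Fox}, which gives the homeomorphism.

After composing with $t\mapsto t^{|\Gamma|}$, the scaling action of $\C^\times$ on $Z_\pr$ lifts to $W_\pr$ and commutes with $\Gamma$. It extends to $\widetilde Z$. The resulting grading has the stated properties because $\C[\widetilde Z]$ is a domain finite over $\C[Z]$.
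\end{proof}

We identify $\widetilde Z$ with $W$. Call an element $\gamma\neq1$ of $\Gamma$ a \emph{reflection} if it fixes a complex hypersurface of $\widetilde Z$ pointwise. Its fixed set is then both an algebraic subset of $\widetilde Z$ and a linear subspace of $W$ of real codimension two. It is therefore an irreducible hypersurface. The next lemma refines the fundamental group argument of \cite[Section 3]{HSS}.

\begin{lemma}
\label{lem:Reflections}
The group $\Gamma$ is generated by reflections.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the normal subgroup generated by the reflections. The map $\widetilde Z/\Gamma'\to Z$ is \'etale over the complement of a closed subset $Z_2$ of codimension at least two. By hypothesis, $\pi^{-1}(Z_2)$ has codimension at least two in $V$, so its complement is simply connected. On this complement $\pi$ lifts to a holomorphic map into $\widetilde Z/\Gamma'$. The lift is $G$-invariant because $G$ is connected.

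The pullback of an element of $\C[\widetilde Z]^{\Gamma'}$ extends holomorphically to $V$. It is integral over $\C[V]$, so it is a polynomial, and it is invariant. We obtain an algebra retraction $\C[\widetilde Z]^{\Gamma'}\to\C[Z]$ of a finite extension of domains. Such a retraction is an isomorphism, so $\Gamma'=\Gamma$.
\end{proof}

\begin{lemma}
\label{lem:Factorial}
The algebra $\C[\widetilde Z]$ is factorial.
\end{lemma}

\begin{proof}
The singular locus of $\widetilde Z$ has real dimension at most $2n-4$. By duality in the manifold $W$, we have $H^i(\widetilde Z,\widetilde Z_\sm;\Z)=0$ for $i\leq3$. As $W$ is contractible, $H^1(\widetilde Z_\sm;\Z)=H^2(\widetilde Z_\sm;\Z)=0$.

Let $Y$ be a smooth projective compactification of $\widetilde Z_\sm$. Then $H^1(Y;\Z)=0$, so a line bundle on $Y$ is determined by its first Chern class. Moreover, $H^2(Y;\Z)$ is generated by the classes of the divisors in $Y\smallsetminus\widetilde Z_\sm$. Hence every line bundle on $\widetilde Z_\sm$ is trivial, and the class group of $\widetilde Z$ vanishes.
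\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Strata}]
The Kempf--Ness homeomorphism shows that (2) implies (1). Assume (1), and use the notation above.

By Lemma \ref{lem:Reflections}, the fixed sets of the reflections intersect in $W^\Gamma=0$. Choose a minimal family $D_1,\dots,D_r$ of them with zero intersection. Each $D_1\cap\dots\cap D_j$ is both a real linear subspace and a complex algebraic set, so it has even real dimension. The dimension therefore drops by exactly two at each step. Thus $r=n$, and there is a linear isomorphism $W\simeq(\R^2)^n$ under which $D_j$ is the kernel of the $j$th projection.

By Lemma \ref{lem:Factorial}, $D_j$ has a reduced equation $\alpha_j$. It is homogeneous because $D_j$ is stable under scaling. The graded morphism
\[
 \alpha=(\alpha_1,\dots,\alpha_n)\co\widetilde Z\to\C^n
\]
has $\alpha^{-1}(0)=\{0\}$, so it is finite.

We compute its degree. The group $H_1(W\smallsetminus D_j;\Z)$ is infinite cyclic, and $\alpha_j$ has winding number one on a small loop around a general point of $D_j$. So the generator of $H^2(\C,\C\smallsetminus0;\Z)$ pulls back under $\alpha_j$ to a generator of $H^2(W,W\smallsetminus D_j;\Z)$. By the K\"unneth formula, the product of these $n$ classes generates $H^{2n}(W,W\smallsetminus0;\Z)$. This product is the pullback under $\alpha$ of a generator of $H^{2n}(\C^n,\C^n\smallsetminus0;\Z)$. Hence $\alpha$ has degree one. Being finite and birational onto a normal variety, it is an isomorphism.

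Let $\mathfrak m$ be the maximal graded ideal of the polynomial algebra $\C[\widetilde Z]$. A $\Gamma$-stable graded complement to $\mathfrak m^2$ in $\mathfrak m$ provides coordinates in which $\Gamma$ acts linearly. By Lemma \ref{lem:Reflections}, $\Gamma$ is then a complex reflection group. The orbit types of $\Gamma$ on $\widetilde Z$ and on $W$ agree, so $Z=\widetilde Z/\Gamma$ is the required stratum-preserving isomorphism. The last assertion follows from the Chevalley--Shephard--Todd theorem.
\end{proof}

\section{Two examples}
\label{sec:Examples}

Let $R_d$ be the $\SU_2$-module of binary forms of degree $d$, and let $\nu_k$ be the one-dimensional $\Sp^1$-module of weight $k$.

\begin{proof}[Proof of Theorem \ref{thrm:Exotic}]
Take
\[
 V=(R_3\otimes\nu_1)\oplus(R_1\otimes\nu_3)\oplus\nu_{-4}.
\]
The algebra $\C[R_3\oplus R_1]^{\SL_2}$ is the classical algebra of covariants of the binary cubic \cite[Chapter 2]{Olver}. It is generated by the cubic $f$, its Hessian $h$, their Jacobian $j$ and the discriminant $\Delta$. These have bidegrees $(1,3)$, $(2,2)$, $(3,3)$ and $(4,0)$. After rescaling the generators, the only relation is
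\[
 j^2+h^3=\Delta f^2.
\]

Let $s$ be the coordinate on $\nu_{-4}$. Up to a common sign, the $\Sp^1$-weights of $f,h,j,\Delta,s$ are $10,8,12,4,-4$. So $f$ occurs to an even power in every invariant monomial, and $\C[V]^G$ is generated by
\[
 a=\Delta s,\qquad b=f^2s^5,\qquad c=js^3,\qquad d=hs^2.
\]
These satisfy $ab=c^2+d^3$. As $\dim Z=3$, the variety $Z$ is the irreducible hypersurface with this equation. In suitable coordinates it is $z_1^2+z_2^2+z_3^2+z_4^3=0$.

The link of this isolated singularity is homeomorphic to $\Sp^5$ by \cite{Brieskorn}. Since $Z$ is the cone over its link, $M_0\simeq Z$ is homeomorphic to $\R^6$. The origin is a singular point of $Z$. It is not a finite quotient singularity, since an isolated one with simply connected link is smooth \cite{Prill}.
\end{proof}

The last example shows that the topology of $M_0$, even with its stratification, does not detect polarity. So one cannot replace $X$ by $M_0$ in Theorem \ref{thrm:Main}.

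\begin{example}
Let $m\geq3$, let $K=\SU_m$, and let $V=S^2(\C^m)^\ast\oplus\C^m$. The invariants of a pair $(q,w)$ are freely generated by $\det q$ and $q(w)$; see \cite[Section 4]{KS}. So $Z=\C^2$.

Away from the axes, the closed orbits have isotropy group $\SO_{m-1}$. On the punctured axis $q(w)=0$, they contain the pairs $(q,0)$ and have isotropy group $\SO_m$. On the punctured axis $\det q=0$, they contain the pairs $(x_1^2,ce_1)$ and have isotropy group $\SL_{m-1}$. Hence $M_0$ admits a stratum-preserving homeomorphism to $\C/\{\pm1\}\times\C/\{\pm1\}$.

Up to conjugacy, the space $F$ consists of the pairs
\[
 \bigl(ax_1^2+b(x_2^2+\dots+x_m^2),\ ce_1\bigr).
\]
It has dimension three, and the plane $a=0$ lies in the null cone. The plane $E\subset F$ must meet it in a nonzero vector. By Theorem \ref{thrm:Main}, $V$ is not polar and $X$ is not a rational homology manifold.
\end{example}

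\begin{thebibliography}{99}

\bibitem{Borel}
A.~Borel, \emph{Seminar on transformation groups}, Ann. of Math. Studies 46, Princeton University Press, 1960.

\bibitem{Brieskorn}
E.~Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. \textbf{2} (1966), 1--14.

\bibitem{Brion}
M.~Brion, \emph{Rational smoothness and fixed points of torus actions}, Transform. Groups \textbf{4} (1999), 127--156.

\bibitem{BLLT}
M.~Bulois, C.~Lehn, M.~Lehn, and R.~Terpereau, \emph{Towards a symplectic version of the Chevalley restriction theorem}, Compos. Math. \textbf{153} (2017), 647--666.

\bibitem{DK}
J.~Dadok and V.~Kac, \emph{Polar representations}, J. Algebra \textbf{92} (1985), 504--524.

\bibitem{FHS}
C.~Farsi, H.-C.~Herbig, and C.~Seaton, \emph{On orbifold criteria for symplectic toric quotients}, SIGMA \textbf{9} (2013), Paper 032.

\bibitem{Finite1}
\emph{Finite covers and quotient singularities}, preprint, arXiv:2612.24504.

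\bibitem{Fox}
R.~H.~Fox, \emph{Covering spaces with singularities}, in: A symposium in honor of S.~Lefschetz, Princeton University Press, 1957, 243--257.

\bibitem{HIP}
H.-C.~Herbig, S.~B.~Iyengar, and M.~J.~Pflaum, \emph{On the existence of star products on quotient spaces of linear Hamiltonian torus actions}, Lett. Math. Phys. \textbf{89} (2009), 101--113.

\bibitem{HSS}
H.-C.~Herbig, G.~W.~Schwarz, and C.~Seaton, \emph{When is a symplectic quotient an orbifold?}, Adv. Math. \textbf{280} (2015), 208--224.

\bibitem{HSS2}
H.-C.~Herbig, G.~W.~Schwarz, and C.~Seaton, \emph{Symplectic quotients have symplectic singularities}, Compos. Math. \textbf{156} (2020), 613--646.

\bibitem{Joseph}
A.~Joseph, \emph{On a Harish-Chandra homomorphism}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 759--764.

\bibitem{KN}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

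\bibitem{KS}
H.~Kraft and G.~W.~Schwarz, \emph{Representations with a reduced null cone}, arXiv:1112.3634.

\bibitem{Finite2}
\emph{Local structure of finite morphisms from smooth varieties}, preprint, arXiv:2612.27890.

\bibitem{Luna}
D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France M\'em. \textbf{33} (1973), 81--105.

\bibitem{LT}
A.~Lytchak and G.~Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. \textbf{85} (2010), 117--139.

\bibitem{MT}
T.~S.~Motzkin and O.~Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem{Mumford}
D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem{Olver}
P.~J.~Olver, \emph{Classical invariant theory}, Cambridge University Press, 1999.

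\bibitem{Prill}
D.~Prill, \emph{Local classification of quotients of complex manifolds by discontinuous groups}, Duke Math. J. \textbf{34} (1967), 375--386.

\bibitem{SchwarzTop}
G.~W.~Schwarz, \emph{The topology of algebraic quotients}, Progr. Math. 80, Birkh\"auser, 1989, 135--151.

\bibitem{Tevelev}
E.~A.~Tevelev, \emph{On the Chevalley restriction theorem}, J. Lie Theory \textbf{10} (2000), 323--330.

\end{thebibliography}

\end{document}
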